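\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathfrak X}
\newcommand{\jj}{\mathfrak j}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Frob}{Frob}

\title[$p$-adic $L$-functions are almost always measures]{Non-commutative $p$-adic $L$-functions\\ are almost always measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

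\begin{document}

\begin{abstract}
Let $L/K$ be a finite Galois extension of totally real fields with group $G$, and let $\Lambda\cong\Z_p[[T]]$. Nichifor and Palvannan asked whether the non-primitive $p$-adic $L$-function, which is a class in a $K_1$-group, is represented by an element of $\Lambda[G]$, that is, by a measure. They found a representative in a maximal order. Under the usual hypothesis $\mu=0$, we prove that it is a measure for a density one family of ramification sets, simultaneously for all $p$-extensions of bounded degree with that ramification. For groups with non-trivial Schur indices we adjoin $\mu_p$ to the coefficients. The proof rests on a general integrality criterion for Dieudonn\'e determinants over $\Lambda[G]$. We also show that the bound on the degree is a natural one. If the primitive Iwasawa module needs $n$ generators, then under mild hypotheses there is a $p$-extension whose $p$-adic $L$-function is not the determinant of any integral matrix of size less than $n$.
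\end{abstract}

\maketitle

\section{Introduction}

Away from the trivial character, the $p$-adic $L$-function of an abelian extension of totally real fields is a measure on a Galois group. For a non-abelian extension, the main conjecture of Iwasawa theory supplies something less concrete: a class in the $K_1$-group of a localized Iwasawa algebra. A free resolution of the Iwasawa module writes this class as the determinant of a matrix of measures. Over a non-commutative ring, however, computing a determinant involves division, and there is no evident reason for the result to be a measure. We show in this paper that it is one when the Iwasawa module is large compared with the group. When the group is large compared with the Iwasawa module, it can be impossible to make the matrix any smaller.

We fix an odd prime $p$, a totally real field $K$, and a non-trivial totally even character $\chi:\Gal(\overline\Q/K)\to\F_p^\times\hookrightarrow\Z_p^\times$. Write $\omega$ for the Teichm\"uller character. For a finite extension $F/K$, write $F_\chi$ for the extension of $F$ cut out by $\chi$, and $F_\infty$ for the cyclotomic $\Z_p$-extension of $F$. Put $\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\Z_p[[\Gamma]]\cong\Z_p[[T]]$, and let $Q_\Lambda$ be the fraction field of $\Lambda$. We consider finite totally real Galois extensions $L/K$, with group $G$, such that
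\begin{equation}\label{disjoint}
K_\infty\cap L_\chi=K,\qquad K_\chi\cap L=K .
\end{equation}
The letter $\Sigma$ denotes a finite set of primes of $K$. It is always assumed to contain the primes above $p$ and $\infty$, the primes ramified in $L_\chi/K$, and at least one finite prime not above $p$. The non-primitive Iwasawa module is the Pontryagin dual
\[
\X_\Sigma(L)=H^1\big(K_\Sigma/L_\infty,\ \Q_p/\Z_p(\chi)\big)^\vee ,
\]
where $K_\Sigma$ is the maximal extension of $K$ unramified outside $\Sigma$. By \cite[Theorem 2 and \S4]{NP}, the module $X=\X_\Sigma(L)$ has a resolution
\begin{equation}\label{resolution}
0\to\Lambda[G]^n\xrightarrow{\ A\ }\Lambda[G]^n\to X\to0 .
\end{equation}
For any module $X$ with such a resolution, a \emph{characteristic element} of $X$ is a class $[A][u]\in K_1(Q_\Lambda[G])$ with $u\in\Lambda[G]^\times$. These are exactly the preimages of the class of $X$ under the boundary map of $K$-theory, so they do not depend on the resolution.

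We use the following standard hypothesis on a totally real field $F$.
\begin{itemize}
\item[$(\mu)$] The Galois group of the maximal abelian pro-$p$ extension of $F_\infty$ unramified outside $p$ is finitely generated over $\Z_p$.
\end{itemize}
It holds when $F/\Q$ is abelian, by Ferrero and Washington \cite{FW}, and it passes to Galois $p$-extensions \cite[Chapter XI, \S3]{NSW}. Suppose that $L_\chi$ satisfies $(\mu)$. The main conjecture, proved by Ritter--Weiss \cite{RW} and by Kakde \cite{Ka}, then says that $\X_\Sigma(L)$ has a characteristic element $\xi_\Sigma(L)$ whose reduced norm is the tuple of $\Sigma$-truncated $p$-adic Artin $L$-functions of the twists $\chi\rho$, with $\rho$ an irreducible representation of $G$. See \cite[\S3]{NP} for this formulation. We call $\xi_\Sigma(L)$ the non-primitive $p$-adic $L$-function.

\subsection{Integrality for almost all $\Sigma$}

Let $O$ be the ring of integers of a finite extension of $\Q_p$, and put $\Lambda_O=O[[T]]$. We say that $\xi\in K_1(Q_\Lambda[G])$ has \emph{size at most $d$ over $O$} if, after extension of scalars to $O$, it is the class of a $d\times d$ matrix over $\Lambda_O[G]$. If one can take $d=1$, we say that $\xi$ is an \emph{$O$-valued measure}. All characteristic elements of a given module have the same size.

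\begin{question}[{Nichifor--Palvannan \cite[\S1.1]{NP}}]\label{Q}
Is $\xi_\Sigma(L)$ a $\Z_p$-valued measure?
\end{question}

The question is modelled on \cite[Conjecture 4.8]{CFKSV}, and it is a non-commutative refinement of Greenberg's $p$-adic Artin conjecture. The answer is yes when $G$ is abelian or has order prime to $p$.

Put $O_G=\Z_p$ if $\Q_p[G]$ is a product of matrix rings over fields. Since $p$ is odd, this is the case for every $p$-group \cite{Ro}. Otherwise put $O_G=\Z_p[\mu_p]$. In both cases $O_G[G]\otimes\Q$ is a product of matrix rings over fields \cite[Theorem 1.10]{Ol}.

\begin{Theorem}\label{almostall}
Fix an extension $L_0/K$ and a set $\Sigma_0$ as above, and suppose that $L_{0,\chi}$ satisfies $(\mu)$. Fix an integer $k$. For an integer $m\ge1$, let $\Sigma(m)$ be the union of $\Sigma_0$ and the set of primes dividing $m$. Then the following holds for all $m$ in a set of natural density one.

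Let $L/K$ be any Galois extension, unramified outside $\Sigma(m)$ and satisfying \eqref{disjoint}, such that $L\supset L_0$ and $[L:L_0]$ divides $p^k$. Then $\xi_{\Sigma(m)}(L)$ is an $O_G$-valued measure, where $G=\Gal(L/K)$.
\end{Theorem}

Take for example $K=L_0=\Q$. The theorem is then unconditional. It says that, for each finite $p$-group $G$ and almost all $\Sigma$, Question \ref{Q} has a positive answer for \emph{every} $G$-extension of $\Q$ unramified outside $\Sigma$ and disjoint from $\Q_\infty$. No condition is placed on how the primes of $\Sigma$ ramify or split in $L$.

\begin{remark}
The earlier results known to us replace $\Lambda[G]$ by a larger order. Nichifor and Palvannan \cite[Theorem 1]{NP} represent $\xi_\Sigma(L)$ in a maximal order. Forr\'as conjectures integrality for the smoothed $L$-functions of all admissible one-dimensional extensions. He deduces it from the main conjecture for maximal orders \cite{Fo1} and for graduated orders \cite{Fo2}. For signed Selmer groups see \cite{FM}, and for groups of higher dimension see \cite{Fo3}. Theorem \ref{almostall} concerns the group ring itself.
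\end{remark}

\subsection{An integrality criterion for the Dieudonn\'e determinant}

Theorem \ref{almostall} comes from a statement in pure algebra. Let $\jj$ be the Jacobson radical of $\Z_p[G]$. To a $\Lambda[G]$-module $X$ that is finitely generated over $\Z_p$ we attach two integers:
\begin{align*}
e(X)&=\min\{e\ge0:\ T^e\text{ kills }X/\jj X\},\\
r(X)&=\max\{r\ge0:\ X/\jj X\text{ contains the $\Z_p[G]$-module }(\Z_p[G]/\jj)^r\}.
\end{align*}
If $G$ is a $p$-group, then $r(X)$ is the dimension of $X_G/pX_G$ over $\F_p$, and $e(X)$ is the size of the largest Jordan block of $T$ on this space.

\begin{Theorem}\label{criterion}
For every finite group $G$ there is a constant $c(G)$, depending only on $G$ and $p$, with the following property. Let $X$ be a $\Lambda[G]$-module that has a resolution \eqref{resolution} and is finitely generated over $\Z_p$. If
\[
r(X)\ \ge\ c(G)\,e(X),
\]
then every characteristic element of $X$ is an $O_G$-valued measure.
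\end{Theorem}

The hypothesis forces the matrix $A$ to be large, so it is the large matrices whose determinants turn out to be integral. The theorem applies equally to the modules attached to odd characters in \cite[Theorem 3]{NP}, and to the dual Selmer groups of elliptic curves studied by Greenberg \cite{Gr}, whenever these have a resolution \eqref{resolution} and their $\mu$-invariants vanish.

\subsection{Extensions for which the free resolution is optimal}

We now keep the Iwasawa module over $K$ fixed and let the group grow. Consider the following condition on $\Sigma$.
\begin{itemize}
\item[$(\dagger)$] For every finite prime $v\in\Sigma$, the characters $\chi$ and $\omega$ differ on the decomposition group at $v$.
\end{itemize}
Under this condition the primes of $\Sigma$ not above $p$ contribute nothing to $\X_\Sigma(K)$.

\begin{Theorem}\label{optimal}
Suppose that $\chi$ is not a power of $\omega$ and that $\Sigma$ satisfies $(\dagger)$. Let $n$ be the minimal number of generators of the $\Lambda$-module $\X_\Sigma(K)$, and suppose that $n\geq2$. Then there are a finite Galois $p$-extension $L/K$ satisfying \eqref{disjoint} and a set $\Sigma'\supset\Sigma$ satisfying $(\dagger)$ with the following property. The characteristic elements of $\X_{\Sigma'}(L)$ have size at most $n$ over $\Z_p$, but they do not have size at most $n-1$ over any $O$.
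\end{Theorem}

\begin{corollary}\label{examples}
For every odd prime $p$ and every $d\ge1$, there are a cyclic field $K$ of degree $p$, a quadratic character $\chi$, a $p$-extension $L/K$ and a set $\Sigma$ such that $L_\chi$ satisfies $(\mu)$ and $\xi_\Sigma(L)$ does not have size at most $d$ over any $O$.
\end{corollary}

Thus Question \ref{Q} has a negative answer in general, and it cannot be repaired by allowing matrices of some fixed size.

\begin{remark}
Our methods do not remove the hypothesis $(\mu)$ from Theorem \ref{almostall}. We also leave open whether $O_G$ can always be replaced by $\Z_p$, and whether the size of $\xi_\Sigma(L)$ is bounded in terms of $G$ alone.
\end{remark}

\section{Adjusting determinants over $O[[T]]$}\label{sec:det}

In this section $O$ is the ring of integers of a finite extension of $\Q_p$, with uniformizer $\pi$. We normalize the valuation on $\overline\Q_p$ by $\ord(\pi)=1$. We want to give a matrix a prescribed determinant by a $\pi$-adically small change of its entries. Hensel's lemma does not suffice, because our constants must not depend on the matrix.

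\begin{lemma}\label{pairs}
Let $b\ge1$ and $f,g\in\Lambda_O$. There are $f'\equiv f$ and $g'\equiv g$ modulo $\pi^b$ such that $\pi^{2b^2+b}\in(f',g')$.
\end{lemma}

\begin{proof}
Choose $f'\in\{f,f+\pi^b\}$ with $\ord f'(0)\le b$. By Weierstrass preparation, $f'$ is a unit times $\pi^aP$, where $a\le b$ and $P$ is a distinguished polynomial with $\ord P(0)\le b$. We may assume that $P\ne1$. Each irreducible factor of $P$ has constant term divisible by $\pi$, so there are at most $b$ such factors.

Consider the $b+1$ series $g+\pi^{b+i}$ with $0\le i\le b$. Their differences are constants of valuation less than $2b$. At a given root of $P$, therefore, at most one of them has valuation greater than $2b$. Conjugate roots give the same valuations. Hence one of these series, say $g'$, satisfies $\ord g'(\alpha)\le2b$ at every root $\alpha$ of $P$.

Let $B=\Lambda_O/(P)$. This is a local ring, free of finite rank over $O$. The element $z=\pi^{2b}/g'$ of $B[1/\pi]$ has integral eigenvalues, so $B'=B[z]$ is an $O$-lattice in $B[1/\pi]$. Multiplication by $T$ on $B[1/\pi]$ has determinant $\pm P(0)$. Thus $B'/TB'$ has length $\ord P(0)\le b$. The $O/\pi$-algebra $B'/(\pi,T)B'$ is generated by $z$ and has dimension at most $b$, so it is spanned by $1,z,\dots,z^{b-1}$. By Nakayama's lemma,
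\[
z^b\in B+Bz+\dots+Bz^{b-1}.
\]
Multiplying by $(g')^b$ gives $\pi^{2b^2}\in g'B$. Hence $\pi^{2b^2+a}\in(f',g')$.
\end{proof}

\begin{remark}
The last paragraph of the proof is the familiar bound for a reduction number in terms of a multiplicity; compare \cite{ES}. It plays the role of van der Put's non-archimedean corona theorem \cite{vdP}.
\end{remark}

\begin{lemma}\label{rows}
Let $m\ge2$ and $b\ge1$. There is an integer $c=c(m,b)$ such that every $(m-1)\times m$ matrix over $\Lambda_O$ is congruent modulo $\pi^b$ to a matrix whose maximal minors generate an ideal containing $\pi^c$.
\end{lemma}

\begin{proof}
We modify the rows one at a time. Let $W_i:\Lambda_O^m\to\Lambda_O^i$ be the map given by the first $i$ rows. We arrange that $\coker W_i$ is killed by $\pi^{c_i}$, where $c_i$ depends only on $b$ and $i$. We start with $c_0=0$.

Suppose that this has been done for some $i\le m-2$. The ring $\Lambda_O$ is regular local of dimension two, so $Z=\ker W_i$ is free. Its rank is $m-i\ge2$. The cokernel of the restriction map
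\[
\Hom(\Lambda_O^m,\Lambda_O)\to\Hom(Z,\Lambda_O)
\]
is $\Ext^2(\coker W_i,\Lambda_O)$, which is killed by $\pi^{c_i}$. Let $w$ be the next row. Apply Lemma \ref{pairs}, with $b'=b+c_i$ in place of $b$, to the values of $w$ on two basis vectors of $Z$. This changes $w|_Z$ by an element of $\pi^{b'}\Hom(Z,\Lambda_O)$, and such a change is induced by a change of $w$ by a multiple of $\pi^b$. The new row $w'$ satisfies $\pi^{2b'^2+b'}\in w'(Z)$. The exact sequence
\[
\Lambda_O/w'(Z)\to\coker W_{i+1}\to\coker W_i\to0
\]
shows that we may take $c_{i+1}=c_i+2b'^2+b'$.

At the end there is a matrix $Y$ with $W_{m-1}Y=\pi^{c_{m-1}}I_{m-1}$. The Cauchy--Binet formula gives the lemma with $c=(m-1)c_{m-1}$.
\end{proof}

\begin{proposition}\label{key}
Let $m,a\ge1$. There are integers $N$ and $C$, depending only on $m$ and $a$, with the following property. Suppose that we are given
\begin{itemize}
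\item $u\in M_m(\Lambda_O)$ with $\det u\equiv T^\delta\pmod\pi$,
\item a diagonal matrix $E\in M_m(\Lambda_O)$ whose entries are divisible by $T^{C\delta}$,
\item $f\in\Lambda_O$ with $f\equiv\det(Eu)\pmod{\pi^N}$.
\end{itemize}
Then there is $x\in M_m(\Lambda_O)$ with $x\equiv Eu\pmod{\pi^a}$ and $\det x=f$.
\end{proposition}

\begin{proof}
If $m=1$, take $N=a$, $C=1$ and $x=f$. Let $m\ge2$, and put
\[
s=a(m-1)+c(m,am),\qquad C=s+1,\qquad N=s+am .
\]
By Lemma \ref{rows} there is a matrix $u'\equiv u\pmod{\pi^{am}}$, with rows $u'_1,\dots,u'_m$, such that the maximal minors of the rows $u'_2,\dots,u'_m$ generate an ideal containing $\pi^{c(m,am)}$. Put $g=\det u'$. Since $g\equiv T^\delta\pmod\pi$, the diagonal entries $E_1,\dots,E_m$ of $E$ satisfy
\begin{equation}\label{Esmall}
E_i\in(g,\pi)^C\subset(g,\pi^{s+1}).
\end{equation}

Let $S$ be the matrix with ones on the superdiagonal and zeros elsewhere, and put
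\[
x_0=(E+\pi^aS)\,u' .
\]
Then $x_0\equiv Eu\pmod{\pi^a}$ and $\det x_0=g\det E$. For $i<m$, the $i$-th row of $x_0$ is $E_iu'_i+\pi^au'_{i+1}$. Let $\mathfrak a$ be the ideal generated by the maximal minors of these $m-1$ rows. By adding a multiple of $\pi^a$ to the last row of $x_0$, we can change its determinant by any element of $\pi^a\mathfrak a$. It therefore suffices to show that $f-\det x_0\in\pi^a\mathfrak a$.

If we replace the last row of $x_0$ by $u'_1$, the determinant becomes $\pm\pi^{a(m-1)}g$. Hence
\begin{equation}\label{gina}
\pi^{a(m-1)}g\in\mathfrak a .
\end{equation}
By \eqref{Esmall}, the first $m-1$ rows of $x_0$ are congruent to $\pi^au'_2,\dots,\pi^au'_m$ modulo $(g,\pi^{s+1})$. The choice of $u'$ gives $\pi^s\in\mathfrak a+(g,\pi^{s+1})$. Since $1+\pi\Lambda_O$ consists of units, we get $\pi^s\in\mathfrak a+(g)$. Together with \eqref{gina}, this shows that
\[
\pi^{am}\,(g,\pi^s)\subset\pi^a\mathfrak a .
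\]
Finally,
\[
f-\det x_0=\big(f-\det(Eu)\big)+(\det u-\det u')\det E .
\]
The first term is divisible by $\pi^{am+s}$. The second lies in $\pi^{am}(g,\pi^{s+1})$ by \eqref{Esmall}. Both lie in $\pi^a\mathfrak a$.
\end{proof}

\section{Characteristic elements and Proof of Theorem \ref{criterion}}

Put $R=\Lambda[G]$, $J=\jj R$ and $R'=\Lambda_{(p)}[G]$, where $\Lambda_{(p)}$ is the localization of $\Lambda$ at the prime ideal $(p)$. The element $T$ is a unit of $R'$. The ring $\Z_p[G]/\jj$ is a product of matrix rings over finite fields. We fix orthogonal idempotents $\varepsilon_j\in\Z_p[G]$, with sum $1$, that lift its diagonal matrix units.

The next lemma bounds the poles that appear when the Dieudonn\'e determinant is computed by elimination. The bound does not depend on the size of the matrix.

\begin{lemma}\label{poles}
Let $X$ have a resolution \eqref{resolution} and be finitely generated over $\Z_p$. Let $N,\nu\ge1$ satisfy $\jj^\nu\subset p^N\Z_p[G]$. Put $\rho=\nu\,e(X)$, and suppose that $r(X)\ge\rho$. Then, for a suitable choice of \eqref{resolution}, we have $[A]=[y]$ in $K_1(Q_\Lambda[G])$, where $y\in R'^\times$ and
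\[
y\equiv Eu\pmod{p^NR'},\qquad E=\sum_jT^{\lambda_j}\varepsilon_j,\qquad\lambda_j\ge r(X)-\rho,\qquad u\in T^\rho+J .
\]
\end{lemma}

\begin{proof}
Write $e=e(X)$. The ring $M_n(R/J)$ is a product of matrix rings over discrete valuation rings with uniformizer $T$. Its units lift to $\mathrm{GL}_n(R)$, because $J$ lies in the radical of $R$. By the Smith normal form we may therefore assume that $A\equiv\Delta\pmod J$, where $\Delta$ is diagonal with $i$-th entry $\sum_jT^{e_{ij}}\varepsilon_j$ and $0\le e_{ij}\le e$. We have
\[
[\Delta]=\prod_j[\,T\varepsilon_j+1-\varepsilon_j\,]^{\sum_ie_{ij}} .
\]

Group the indices $j$ according to the isomorphism class of the simple module $(\Z_p[G]/\jj)\varepsilon_j$. The number of indices in a group is the multiplicity of that simple module in $\Z_p[G]/\jj$. The sum of the $e_{ij}$, over all $i$ and over the $j$ in the group, is its multiplicity in $X/\jj X$. Idempotents in the same group are conjugate, so we may redistribute the exponents within a group. Hence $[\Delta]=[\sum_jT^{\lambda'_j}\varepsilon_j]$ with every $\lambda'_j\ge r(X)$.

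Now put
\[
\mathcal J=p^NR'+\sum_{i\ge1}T^{-ie}J^i\ \subset\ JR' .
\]
This additive group is closed under multiplication, and it is nilpotent modulo $p^NR'$. So $1+\mathcal J$ is a subgroup of $R'^\times$. The matrix $\Delta^{-1}A$ lies in $1+M_n(\mathcal J)$. Gaussian elimination, with the diagonal entries as pivots, preserves this set of matrices. Hence $[\Delta^{-1}A]=[w]$ for some $w\in1+\mathcal J$.

We have $T^{\rho-ie}J^i\subset J$ for $1\le i<\nu$, and $J^i\subset p^NR$ for $i\ge\nu$. Therefore $T^\rho w\equiv u\pmod{p^NR'}$ for some $u\in T^\rho+J$. Take $\lambda_j=\lambda'_j-\rho$ and $y=E\,T^\rho w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Put $O=O_G$. The ring $O[G]$ lies in a maximal order of the form $\prod_iM_{m_i}(O_i)$, where $O_i$ is the ring of integers of a $p$-adic field, with uniformizer $\pi_i$. Choose integers $a_i\ge1$ such that $\prod_i\pi_i^{a_i}M_{m_i}(O_i)\subset O[G]$. Then
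\begin{equation}\label{conductor}
\prod_i\pi_i^{a_i}M_{m_i}(\Lambda_{O_i})\ \subset\ \Lambda_O[G]\ \subset\ \prod_iM_{m_i}(\Lambda_{O_i}).
\end{equation}
Let $N_i$ and $C_i$ be the constants of Proposition \ref{key} for $(m_i,a_i)$. Put $N=\max_iN_i$, choose $\nu$ with $\jj^\nu\subset p^N\Z_p[G]$, and define
\[
c(G)=\nu\big(1+\max_iC_im_i\big).
\]

Suppose that $r(X)\ge c(G)e(X)$, and let $A,y,E,u,\rho$ be as in Lemma \ref{poles}. Then $\lambda_j\ge C_im_i\rho$ for all $i$ and $j$. We write $A_i,y_i,E_i,u_i$ for the images in the $i$-th factor, and we check the three hypotheses of Proposition \ref{key}.
\begin{itemize}
\item The element $u-T^\rho$ of $J$ is nilpotent modulo $p$. Hence $\det u_i\equiv T^{m_i\rho}\pmod{\pi_i}$.
\item Choose a basis of $O_i^{m_i}$ adapted to the idempotents $\varepsilon_j$. In this basis $E_i$ is diagonal, and its entries are divisible by $T^{C_im_i\rho}$.
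\item Let $f_i$ be the determinant of $A_i\in M_{nm_i}(\Lambda_{O_i})$. It lies in $\Lambda_{O_i}$ and equals $\det y_i$. So $f_i-\det(E_iu_i)$ is divisible by $p^N$ in the localization of $\Lambda_{O_i}$ at $(\pi_i)$, and hence in $\Lambda_{O_i}$ itself.
\end{itemize}
We obtain matrices $x_i\equiv E_iu_i\pmod{\pi_i^{a_i}}$ with $\det x_i=f_i$. Since $Eu\in\Lambda[G]$, the first inclusion in \eqref{conductor} shows that $x=(x_i)_i$ belongs to $\Lambda_O[G]$. A class in $K_1$ of a product of matrix rings over fields is determined by its determinants. Hence $[x]=[A]$.
\end{proof}

\section{Non-primitive Iwasawa modules and Proof of Theorem \ref{almostall}}

\subsection{Changing the field and the set of primes}

Let $V=\F_p(\chi)$ and $D=\Q_p/\Z_p(\chi)$. By \eqref{disjoint}, we have $H^0(L_\infty,D)=0$. Let $H$ be a subgroup of $G$, with fixed field $F$. The inflation-restriction sequence gives
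\begin{equation}\label{control}
\X_\Sigma(L)_H\cong\X_\Sigma(F),\qquad\X_\Sigma(F)/(p,T)\cong H^1(K_\Sigma/F,V)^\vee .
\end{equation}

Next let $\Sigma_0\subset\Sigma$ be two sets of primes that are both allowed for $L$. We have $H^2(K_{\Sigma_0}/L_\infty,D)=0$ by the weak Leopoldt conjecture, which is a theorem for the cyclotomic $\Z_p$-extension \cite[Theorem 10.3.25]{NSW}. The localization sequence therefore gives an exact sequence
\begin{equation}\label{addprimes}
0\to\bigoplus_{v\in\Sigma\setminus\Sigma_0}U_v\to\X_\Sigma(L)\to\X_{\Sigma_0}(L)\to0,
\qquad U_v=\bigoplus_{w\mid v}H^0\big(k_w,D(-1)\big)^\vee .
\end{equation}
Here $w$ runs over the primes of $L_\infty$ above $v$, and $k_w$ is the residue field at $w$.

Identify $\Gamma$ with $\Gal(L_\infty/L)$. Let $s_v$ be the index in $\Gamma$ of the stabilizer of a prime $w\mid v$. It is a power of $p$. We record two facts.
\begin{enumerate}
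\item[(a)] $T^{s_v}$ kills $U_v/pU_v$. Indeed, each summand of $U_v/pU_v$ has order at most $p$, so the pro-$p$ group $\Gamma^{s_v}$ acts trivially on it.
\item[(b)] Suppose that $v$ splits completely in $L_\chi(\mu_p)$. Then $U_v$ is induced from $\Gamma^{s_v}$ to $G\times\Gamma$ from a free $\Z_p$-module of rank one. Hence $U_v/pU_v\cong\F_p[G][T]/(T^{s_v})$.
\end{enumerate}

\subsection{A counting lemma}

For a prime $\ell\ne p$, let $s(\ell)$ be the largest power of $p$ dividing $\ell^{p-1}-1$. Put $s(p)=1$.

\begin{lemma}\label{counting}
Let $M/\Q$ be a finite Galois extension containing $\mu_p$. Let $\mathcal P$ consist of all but finitely many of the primes that split completely in $M$. For every $C>0$, the integers $m>1$ with
\[
\sum_{\ell\mid m,\ \ell\in\mathcal P}s(\ell)\ \ge\ C\max_{\ell\mid m}s(\ell)
\]
have natural density one.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$, let $x\to\infty$, and put $Y=\log\log x$. Implied constants depend only on $p$.

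Let $q$ be the least power of $p$ with $q\ge Y/\epsilon$. The primes $\ell$ with $s(\ell)\ge q$ lie in $p-1$ classes modulo $q$, and they all exceed $q^{1/(p-1)}$. Each class contains at most two primes below $2q$. Applying the Brun--Titchmarsh inequality to the remaining primes, we get
\[
\sum_{\ell\le x,\ s(\ell)\ge q}\frac1\ell\ \ll\ q^{-1/(p-1)}+\frac Yq\ \le\ \epsilon+o(1).
\]
So all but $O(\epsilon x)$ of the integers $m\le x$ satisfy $\max_{\ell\mid m}s(\ell)<Y/\epsilon$.

By the Chebotarev density theorem there are $\kappa>0$ and $j_0$ such that, for $j\ge j_0$, the set $\mathcal P_j=\{\ell\in\mathcal P:s(\ell)=p^j\}$ has density $\kappa p^{-j}$. Fix $j\ge j_0$. By the Tur\'an--Kubilius inequality \cite[Chapter III.3]{Te}, all but $o(x)$ of the integers $m\le x$ have at least $\frac12\kappa p^{-j}Y$ prime factors in $\mathcal P_j$. These factors contribute at least $\frac12\kappa Y$ to the sum in the lemma. Use this for $\lceil2C/(\kappa\epsilon)\rceil$ values of $j$. The sum is then at least $CY/\epsilon$ for all but $o(x)$ of the integers $m\le x$.

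The exceptional set therefore has upper density $O(\epsilon)$, and $\epsilon$ was arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{almostall}}

Let $M$ be the normal closure of $L_{0,\chi}(\mu_p)$ over $\Q$. Let $\mathcal P$ be the set of primes that split completely in $M$ and do not lie below $\Sigma_0$. Let $m>1$, let $L$ be as in the theorem, and put $X=\X_{\Sigma(m)}(L)$.

The group $\Gal(L/L_0)$ is a normal $p$-subgroup of $G$, so it acts trivially on every simple $\Z_p[G]$-module. Put $G_0=\Gal(L_0/K)$, and let $\jj_0$ be the radical of $\Z_p[G_0]$. By \eqref{control},
\[
\Z_p[G]/\jj=\Z_p[G_0]/\jj_0,\qquad X/\jj X=\X_{\Sigma(m)}(L_0)/\jj_0\X_{\Sigma(m)}(L_0).
\]
Thus $e(X)$ and $r(X)$ do not depend on $L$. We estimate them using \eqref{addprimes} for $L_0$. By $(\mu)$, the module $X_0=\X_{\Sigma_0}(L_0)$ is finitely generated over $\Z_p$. Hence $X/\jj X$ is finite, and $X$ is finitely generated over $\Z_p$.

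The cyclotomic character identifies $\Gamma$ with $1+p^{j_1}\Z_p$ for some $j_1\ge1$. Let $v\notin\Sigma_0$ be a prime above $\ell$, and let $f$ be the residue degree over $\ell$ of a prime of $L_0$ above $v$. Then $s_v\le f\,s(\ell)/p^{j_1}$, with equality when $f=1$. Fact (a) gives
\begin{equation}\label{ebound}
e(X)\ \le\ \big(e(X_0)+[L_0:\Q]\big)\max_{\ell\mid m}s(\ell).
\end{equation}

Reduce a resolution \eqref{resolution} of $X_0$ modulo $\jj_0$. We get an endomorphism of a free $\F_p[[T]]$-module of finite rank. Its cokernel is finite, so it is injective. In other words $\Tor_1^{\Lambda[G_0]}(\Lambda[G_0]/\jj_0\Lambda[G_0],X_0)=0$, and \eqref{addprimes} remains exact modulo $\jj_0$. Fact (b) now gives
\begin{equation}\label{rbound}
r(X)\ \ge\ p^{-j_1}\sum_{\ell\mid m,\ \ell\in\mathcal P}s(\ell).
\end{equation}

Only finitely many groups $G$ have order at most $p^k|G_0|$. By \eqref{ebound}, \eqref{rbound} and Lemma \ref{counting}, there is a set of integers $m$ of density one for which $r(X)\ge c(G)e(X)$ holds for all $L$ at once. The field $L_\chi$ is a Galois $p$-extension of $L_{0,\chi}$, so it satisfies $(\mu)$. Hence $\xi_{\Sigma(m)}(L)$ is a characteristic element of $X$, and Theorem \ref{criterion} completes the proof. \qed

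\section{Generic determinants and Proof of Theorem \ref{optimal}}

We will choose $L$ so that, over a subgroup of index $p$, the matrix $A$ looks like a matrix of independent variables. The determinant of such a matrix has no smaller determinantal expression except the trivial one.

\subsection{The generic determinant}

The following lemma is a weak form, modulo a power of the maximal ideal, of Bruns's classification of the rank one maximal Cohen--Macaulay modules on a generic determinantal hypersurface; see \cite{BV}. We give a direct proof.

\begin{lemma}\label{generic}
For every $N\ge3$ there is an integer $D_N$ with the following property. Let $k$ be a field, let $\mathbf x=(x_{ij})$ be an $N\times N$ matrix of variables, and let $\m$ be the maximal ideal of $k[[x_{ij}]]$. Let $M$ be a $t\times t$ matrix with entries in $\m$, where $t\ge2$. If $\det M\equiv\det\mathbf x\pmod{\m^{D_N}}$, then $t\ge N$.
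\end{lemma}

\begin{proof}
Suppose not. Then for some $t$ with $2\le t<N$ there are solutions modulo arbitrarily high powers of $\m$. Taking an ultraproduct, coefficient by coefficient, we obtain a field $k$ and a $t\times t$ matrix $M$ with entries in $\m$ such that $\det M=\det\mathbf x$.

Let $\mathfrak p$ and $I$ be the ideals generated by the submaximal minors of $\mathbf x$ and of $M$ respectively. In the polynomial ring, the submaximal minors of $\mathbf x$ generate a homogeneous prime ideal of height $4$ \cite[Theorems 2.5 and 2.11]{BV}. So $\mathfrak p$ is a prime of height $4$ in $k[[x_{ij}]]$. Differentiating the identity $\det\mathbf x=\det M$ with respect to each variable shows that $\mathfrak p\subset I$.

Since $t\ge2$, the ideal $I$ is proper. Its minimal primes have height at most $4$ \cite[Theorem 2.1]{BV}. It follows that $I=\mathfrak p$. Now $I$ is generated by $t^2$ elements. The ideal $\mathfrak p$ needs $N^2$ generators, because the submaximal minors of $\mathbf x$ are linearly independent forms of the same degree. This contradicts $t<N$.
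\end{proof}

\subsection{Characters with prescribed cup products}

In this subsection $\chi$ is not a power of $\omega$, the set $\Sigma$ satisfies $(\dagger)$, and $F\subset K_\Sigma$ is a finite Galois $p$-extension of $K$. We also write $\Sigma$ for the set of primes of $F$ above $\Sigma$. The character $\chi\omega^{-1}$ has order prime to $p$, so $(\dagger)$ still holds over $F$. Put
\[
V^*=\Hom(V,\mu_p),\qquad\mathcal H=H^1(F_\Sigma/F,V),\qquad N=\dim\mathcal H .
\]
Let $\mathcal H^*\subset H^1(F_\Sigma/F,V^*)$ be the subgroup of classes that are locally trivial at every prime of $\Sigma$.

Since $V$ is totally even and non-trivial, the global Euler characteristic formula gives $\dim H^2(F_\Sigma/F,V)=N$. By $(\dagger)$ and local duality, $H^2(F_v,V)=0$ for $v\in\Sigma$. Poitou--Tate duality then gives $\dim\mathcal H^*=N$.

Call a finite prime $v\notin\Sigma$ \emph{neutral} if $\omega(\Frob_v)=1$ and $\chi(\Frob_v)\ne1$. At a neutral prime, all local cohomology groups of $V$ and $V^*$ vanish. Adding neutral primes to $\Sigma$ preserves $(\dagger)$ and does not change $\mathcal H$.

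\begin{proposition}\label{cup}
Let $q>1$ be a power of $p$, and let $S_0$ be a finite set of primes of $F$. There are a finite set $\mathcal Q$ of neutral primes, stable under $\Gal(F/K)$, and an extension $F'/F$ with group $H'\cong(\Z/q)^{N^2}$, with the following properties.
\begin{enumerate}
\item[(i)] $F'/F$ is unramified outside $\mathcal Q$, and the primes of $S_0$ split completely in it.
\item[(ii)] For every non-zero $\psi\in\Hom(H',\F_p)$, the cup product map
\[
\psi\,\cup:\mathcal H\to H^2(F_{\Sigma\cup\mathcal Q}/F,V)
\]
is non-zero.
\end{enumerate}
\end{proposition}

\begin{proof}
We detect the cup products by a pairing of Cassels--Tate type, as in \cite{Fl}. The resulting triple product is a kind of R\'edei symbol, and we control it by the Chebotarev density theorem.

\smallskip
\noindent\underline{Step 1: A pairing.}
Let $\mathcal Q$ be a finite set of neutral primes. Let $h$ be a $2$-cocycle of $\Gal(F_{\Sigma\cup\mathcal Q}/F)$ with values in $V$, and let $c^*$ be a cocycle representing a class in $\mathcal H^*$. Since $H^3(F,\mu_p)=0$, there is a cochain $\epsilon$ of $\Gal(\overline\Q/F)$ with $d\epsilon=h\cup c^*$. For every finite prime $v$, choose a local cochain $b_v$ with $db_v=h$, taking $b_v$ unramified when $v\notin\Sigma\cup\mathcal Q$. Put
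\[
\langle h,c^*\rangle=\sum_v\inv_v(b_v\cup c^*-\epsilon)\ \in\ \F_p .
\]
A term vanishes when all of its ingredients are unramified, so the sum is finite. It is independent of $\epsilon$ by the reciprocity law. It is independent of the $b_v$, because $c^*$ is locally trivial at $\Sigma\cup\mathcal Q$ and unramified elsewhere. If $h$ changes by $d\eta$, change $b_v$ by $\eta$ and $\epsilon$ by $\eta\cup c^*$. If $c^*$ changes by $da$, change $\epsilon$ by $h\cup a$. In both cases the local classes stay the same. We thus have a bilinear pairing on cohomology classes, and it is compatible with enlarging $\mathcal Q$.

For a character $\psi:\Gal(F_{\Sigma\cup\mathcal Q}/F)\to\Z/q$ with reduction $\bar\psi$ modulo $p$, define a linear form $\Phi(\psi)$ on $\mathcal H\otimes\mathcal H^*$ by
\[
\Phi(\psi)(c\otimes c^*)=\langle\bar\psi\cup c,\ c^*\rangle .
\]
Fix a non-zero element $z=\sum_ic_i\otimes c_i^*$ of $\mathcal H\otimes\mathcal H^*$, written so that the $c_i$ are linearly independent and $c_1^*\ne0$. We use the same letters for cocycles of $\Gal(F_\Sigma/F)$ representing these classes. In Steps 2--4 we construct $\psi$ with $\Phi(\psi)(z)\ne0$.

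\smallskip
\noindent\underline{Step 2: A commutator.}
Write $\mu_p$ additively. The cocycle $\beta=\sum_ic_i\cup c_i^*$ is locally trivial at every prime, so its class in the Brauer group vanishes. Write $\beta=dw$, where $w$ is a cochain of $\Gal(F_S/F)$ with values in $\mu_p$, and $S\supset\Sigma\cup S_0$ is finite.

Let $F_1=F_\chi(\mu_q)$. The prime-to-$p$ part of the abelian group $\Gal(F_1/F)$ acts on $V$ and on $V^*$ by non-trivial characters. These characters are distinct, since one is even and the other is odd. So $c_1^*$ and the $c_i$ restrict to linearly independent homomorphisms on $\Gal(\overline\Q/F_1)$. Choose $g_1,g_2$ in this group such that
\[
c_1(g_1)\ne0,\qquad c_i(g_1)=0\ \ (i>1),\qquad c_i(g_2)=0\ \ (\text{all }i),\qquad c_1^*(g_2)\ne0 .
\]
Put $\tau=g_1g_2g_1^{-1}g_2^{-1}$. All the $c_i$ and $c_i^*$ vanish at $\tau$. Hence $w(\tau g)=w(\tau)+w(g)$ for every $g\in\Gal(\overline\Q/F)$. In particular,
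\[
w(\tau)=w(g_1g_2)-w(g_2g_1)=\beta(g_2,g_1)-\beta(g_1,g_2)\ne0 .
\]

\smallskip
\noindent\underline{Step 3: Two primes and a character.}
Let $W\subset F^\times/F^{\times q}$ be the finite group of classes whose valuations outside $S$ are divisible by $q$. Since $\chi$ is not a power of $\omega$, there is $\sigma\in\Gal(\overline\Q/F(\mu_q))$ with $\chi(\sigma)\ne1$. Take a finite Galois extension of $F$ that contains $F_1(W^{1/q})$ and through whose Galois group $w$, the $c_i$ and the $c_i^*$ factor. Choose distinct primes $v,v'\notin S$, unramified in this extension, and places of $\overline\Q$ above them, whose Frobenius elements in this extension are $\sigma$ and $\tau\sigma$. Both primes are neutral.

Fix an isomorphism $\mu_q\cong\Z/q$. Let $\theta_v$ be the character
\[
\alpha\mapsto\Frob_v(\alpha^{1/q})/\alpha^{1/q}
\]
of the local units at $v$, and define $\theta_{v'}$ in the same way. The extension $F_1(W^{1/q})/F_1$ is abelian, so $\tau$ acts trivially on it. Hence $\theta_v$ and $\theta_{v'}$ agree on $W$.

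Consider the quotient of the id\`ele class group by $q$-th powers, by the groups $F_u^\times$ with $u\in S$, and by the local units outside $S\cup\{v,v'\}$. The local units at $v$ and $v'$, taken modulo $q$-th powers, map to this finite group, and the kernel is the image of $W$. By class field theory there is therefore a character $\psi$ with values in $\Z/q$ that is locally trivial at $S$, is unramified outside $\{v,v'\}$, and restricts to $\theta_v$ and $-\theta_{v'}$ on the units at $v$ and $v'$.

\smallskip
\noindent\underline{Step 4: The triple product.}
We have $\sum_i\bar\psi\cup c_i\cup c_i^*=-d(\bar\psi\cup w)$. In computing $\Phi(\psi)(z)$, we may therefore take the sum of the cochains $\epsilon$ to be $-\bar\psi\cup w$. At the primes of $S$ we take the local cochains to be zero, and there is no contribution. Outside $S\cup\{v,v'\}$ everything is unramified.

At $v$ we have $c_i=da_i$, where $a_i=(\chi(\sigma)-1)^{-1}c_i(\sigma)$. We take $-\bar\psi\cup a_i$ as the local cochain for $\bar\psi\cup c_i$. The contribution of $v$ is then
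\[
\inv_v(\bar\psi\cup w_v),\qquad w_v=w-\sum_ia_i\cup c_i^* .
\]
The cocycle $w_v$ is an unramified homomorphism to $\mu_p$, so it is the Kummer class of a local unit. By local class field theory and the definition of $\theta_v$, the contribution is $w_v(\sigma)$, up to a sign that depends only on conventions. In the same way $v'$ contributes $-w_{v'}(\tau\sigma)$, up to the same sign. The values of $\chi$, $c_i$ and $c_i^*$ at $\sigma$ and at $\tau\sigma$ agree. Hence
\[
\Phi(\psi)(z)=\pm\big(w(\sigma)-w(\tau\sigma)\big)=\mp w(\tau)\ne0 .
\]

\smallskip
\noindent\underline{Step 5: Completing the proof.}
Carry out this construction for each of the finitely many $z\ne0$. Let $\mathcal Q$ consist of all the primes $v,v'$ that were used, together with their conjugates over $K$. Let $\Psi$ be the group generated by the characters obtained. No non-zero $z$ is annihilated by $\Phi(\Psi)$, so $\Phi$ maps $\Psi$ onto the dual of $\mathcal H\otimes\mathcal H^*$. Choose $N^2$ elements of $\Psi$ that map to a basis. Their reductions modulo $p$ are linearly independent, so they cut out an extension $F'/F$ with group $(\Z/q)^{N^2}$. It satisfies (i). Every non-zero combination of these reductions has a non-zero triple product, and (ii) follows.
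\end{proof}

\subsection{Proof of Theorem \ref{optimal}}

We will add only neutral primes to $\Sigma$. For a $p$-group $G$ the ring $\Lambda[G]$ is local. By \eqref{control}, the Iwasawa module of each Galois $p$-extension of $K$ below therefore needs exactly $n$ generators. Its minimal resolution is given by an $n\times n$ matrix with entries in the maximal ideal. This proves the upper bound in the theorem.

\smallskip
\noindent\underline{Step 1: An extension of degree $p$.}
There are infinitely many neutral primes of $K$. By class field theory, there are elementary abelian $p$-extensions of $K$ of arbitrarily large rank that are ramified only at neutral primes. Choose one, $L_1$, with $L_1\cap K_\infty=K$ and with Galois group $G_1$ of rank greater than $n^2p(p-1)/2$. Let $\Sigma_1$ be the union of $\Sigma$ and the ramified primes.

Let $A_1$ be the matrix of a minimal resolution of $\X_{\Sigma_1}(L_1)$, reduced modulo $(p,T)$. A homomorphism $\psi:G_1\to\F_p$ defines a map
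\[
\F_p[G_1]\to\F_p[Y]/(Y^p),\qquad g\mapsto(1+Y)^{\psi(g)} .
\]
The entries of the image of $A_1$ have no constant term. For $1\le i<p$, the coefficient of $Y^i$ in each entry is a polynomial function of $\psi$ of degree at most $i$, and it vanishes at $\psi=0$. By the Chevalley--Warning theorem, some $\psi\ne0$ sends $A_1$ to zero. Let $F/K$ be the cyclic extension cut out by this $\psi$. By \eqref{control},
\begin{equation}\label{free}
\X_{\Sigma_1}(F)/(p,T)\ \cong\ \F_p[\Gal(F/K)]^n .
\end{equation}
In particular $H^1(F_{\Sigma_1}/F,V)$ has dimension $N=pn$.

\smallskip
\noindent\underline{Step 2: The field $L$.}
Choose a prime $v_0$ of $K$ that splits in $F$ and is inert in $K_\infty$. Choose a power $q$ of $p$ with $q\ge D_N$ and $q>1$. Apply Proposition \ref{cup} to $F$ and $\Sigma_1$, with $S_0$ the set of primes above $v_0$. Let $L$ be the normal closure of $F'$ over $K$, and let $\Sigma'$ be the union of $\Sigma_1$ and the primes below $\mathcal Q$. Then $L/K$ is a $p$-extension unramified outside $\Sigma'$, and $\Sigma'$ satisfies $(\dagger)$. The prime $v_0$ splits completely in $L$, so \eqref{disjoint} holds.

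Put $G=\Gal(L/K)$ and $H=\Gal(L/F)$. The ring $\Lambda_O[G]$ is free of rank $p$ over $\Lambda_O[H]$. A $d\times d$ matrix $B$ over $\Lambda_O[G]$ thus gives a $pd\times pd$ matrix over $\Lambda_O[H]$. We write $B'$ for the image of this matrix over the commutative ring $\Lambda_O[H']$. By the functoriality of $K_1$, the element $\det B'$ depends only on the class $[B]$. A bar will denote reduction modulo the maximal ideal of $\Lambda_O$.

\smallskip
\noindent\underline{Step 3: The resolution is generic.}
Let $A$ be the matrix of a minimal resolution of $\X_{\Sigma'}(L)$. By \eqref{control}, the $N\times N$ matrix $\overline{A'}$ presents the $\F_p[H']$-module
\[
\overline X=H^1(K_{\Sigma'}/F',V)^\vee .
\]
This module needs $N$ generators, so the entries of $\overline{A'}$ lie in the augmentation ideal $I$. We claim that they form a basis of the $N^2$-dimensional space $I/I^2$.

If not, some non-zero $\psi\in\Hom(H',\F_p)=(I/I^2)^\vee$ kills every entry. Let $P=\F_p[Y]/(Y^2)$, with $g\in H'$ acting as $1+\psi(g)Y$. Then $P\otimes_{\F_p[H']}\overline X$ has dimension $2N$. Since $H^0(F',V)=0$, its dual is $H^1(K_{\Sigma'}/F,V\otimes P^\vee)$. This group lies in an exact sequence
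\[
0\to\mathcal H\to H^1(K_{\Sigma'}/F,V\otimes P^\vee)\to\mathcal H\xrightarrow{\ \pm\psi\cup\ }H^2(K_{\Sigma'}/F,V).
\]
The last map must then be zero, contrary to Proposition \ref{cup}(ii). This proves the claim.

Let $k$ be a finite field of characteristic $p$. Since $q\ge D_N$, the claim gives an isomorphism
\begin{equation}\label{coordinates}
k[[x_{ij}]]/\m^{D_N}\ \cong\ k[H']/I^{D_N}k[H']
\end{equation}
that carries $\mathbf x$ to $\overline{A'}$.

\smallskip
\noindent\underline{Step 4: Completing the proof.}
Suppose that $[A]=[B]$ for a $d\times d$ matrix $B$ over $\Lambda_O[G]$. Let $k$ be the residue field of $O$. Let $t$ be the dimension over $k$ of the cokernel of the image of $B$ over $k[G/H]\cong k[Y]/(Y^p)$.

The images of $A$ and $B$ over the commutative ring $\Lambda_O[G/H]$ have the same determinant. By \eqref{free}, the image of $A$ over $k[G/H]$ is zero. So the image of $B$ over $k[Y]/(Y^p)$ has determinant zero, and its Smith normal form shows that $t\ge p$.

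The integer $t$ is also the corank of $\overline{B'}$ modulo $I$. In particular $t\le pd$. By row and column operations over the local ring $k[H']$, we find a $t\times t$ matrix $M$ with entries in the augmentation ideal such that
\[
\det M=\det\overline{B'}=\det\overline{A'} .
\]
By \eqref{coordinates} and Lemma \ref{generic}, we have $t\ge N$. Thus $pd\ge pn$, and $d\ge n$. \qed

\subsection{Proof of Corollary \ref{examples}}

Let $\chi$ be the character of a real quadratic field in which $p$ is unramified. Let $\Sigma$ consist of $p$, $\infty$ and the primes where $\chi$ ramifies. Choose a set $\mathcal L$ of $d+1$ primes $\ell\equiv1\pmod p$ with $\chi(\ell)=1$. Let $K/\Q$ be a cyclic extension of degree $p$ ramified exactly at $\mathcal L$.

Over $K$, the character $\chi$ is unramified above $p$, where $\omega$ is ramified. It is ramified at the other finite primes above $\Sigma$, where $\omega$ is unramified. So $(\dagger)$ holds over $K$, and $\chi$ is not a power of $\omega$.

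By the Poitou--Tate sequence, $H^2(\Q_{\Sigma\cup\mathcal L}/\Q,V)$ maps onto
\[
\bigoplus_{\ell\in\mathcal L}H^2(\Q_\ell,V)\cong\F_p^{\,d+1}.
\]
The Euler characteristic formula then gives $\dim H^1(\Q_{\Sigma\cup\mathcal L}/\Q,V)\ge d+1$. Restriction to $K$ is injective on this group, since $H^0(K,V)=0$. The restricted classes are unramified above $\mathcal L$, because tame inertia has a unique quotient of order $p$. Hence $\dim H^1(K_\Sigma/K,V)\ge d+1$, and $\X_\Sigma(K)$ needs at least $d+1$ generators.

Now take $L$ and $\Sigma'$ from Theorem \ref{optimal}. The field $L_\chi$ is a Galois $p$-extension of the abelian field $K_\chi$, so it satisfies $(\mu)$. Thus $\xi_{\Sigma'}(L)$ is a characteristic element of $\X_{\Sigma'}(L)$, and it does not have size at most $d$. \qed

\begin{remark}
These examples show that the constant in Theorem \ref{criterion} must depend on $G$. Choose the primes of $\mathcal L$ with $\ell\not\equiv1\pmod{p^2}$. By \eqref{addprimes} and fact (a), the module $\X_{\Sigma\cup\mathcal L}(\Q)/p$ is killed by a power $T^{e_0}$ that does not depend on $\mathcal L$. Filtering by the powers of the augmentation ideal of $\F_p[\Gal(K/\Q)]$, we see that $T^{pe_0}$ kills $\X_{\Sigma\cup\mathcal L}(K)/p$. It therefore kills the quotient $\X_\Sigma(K)/p=\X_{\Sigma'}(K)/p$. So $X=\X_{\Sigma'}(L)$ has $e(X)\le pe_0$ and $r(X)>d$, while its characteristic elements are not measures.
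\end{remark}

\begin{thebibliography}{99}

\bibitem{BV} W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{CFKSV} J.~Coates, T.~Fukaya, K.~Kato, R.~Sujatha and O.~Venjakob, The $\mathrm{GL}_2$ main conjecture for elliptic curves without complex multiplication, \emph{Publ. Math. IH\'ES} 101 (2005), 163--208.

\bibitem{ES} P.~Eakin and A.~Sathaye, Prestable ideals, \emph{J. Algebra} 41 (1976), 439--454.

\bibitem{FW} B.~Ferrero and L.~Washington, The Iwasawa invariant $\mu_p$ vanishes for abelian number fields, \emph{Ann. of Math.} 109 (1979), 377--395.

\bibitem{Fl} M.~Flach, A generalisation of the Cassels--Tate pairing, \emph{J. Reine Angew. Math.} 412 (1990), 113--127.

\bibitem{Fo1} B.~Forr\'as, An equivariant $p$-adic Artin conjecture, arXiv:2404.15078.

\bibitem{Fo2} B.~Forr\'as, Graduated orders over completed group rings and conductor formul\ae, arXiv:2502.15560.

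\bibitem{Fo3} B.~Forr\'as, Total rings of quotients of higher dimensional Iwasawa algebras, arXiv:2609.29956.

\bibitem{FM} B.~Forr\'as and K.~M\"uller, On the cohomology of plus/minus Selmer groups of supersingular elliptic curves in weakly ramified base fields, arXiv:2407.08430.

\bibitem{Gr} R.~Greenberg, Iwasawa theory, projective modules, and modular representations, \emph{Mem. Amer. Math. Soc.} 211 (2011), no.~992.

\bibitem{Ka} M.~Kakde, The main conjecture of Iwasawa theory for totally real fields, \emph{Invent. Math.} 193 (2013), 539--626.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{NP} A.~Nichifor and B.~Palvannan, On free resolutions of Iwasawa modules, \emph{Doc. Math.} 24 (2019), 609--662; arXiv:1707.01485.

\bibitem{Ol} R.~Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser. 132, Cambridge University Press, 1988.

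\bibitem{vdP} M.~van der Put, The non-archimedean corona problem, \emph{Bull. Soc. Math. France M\'em.} 39--40 (1974), 287--317.

\bibitem{RW} J.~Ritter and A.~Weiss, On the ``main conjecture'' of equivariant Iwasawa theory, \emph{J. Amer. Math. Soc.} 24 (2011), 1015--1050.

\bibitem{Ro} P.~Roquette, Realisierung von Darstellungen endlicher nilpotenter Gruppen, \emph{Arch. Math.} 9 (1958), 241--250.

\bibitem{Te} G.~Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., 2015.

\end{thebibliography}

\end{document}
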